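\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\sg}{sg}

\begin{document}
\title[Hook sets and the anti-atom problem]{Counting hook sets, and the anti-atom problem for almost all numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hook lengths of a partition are the gaps of a numerical semigroup, and the anti-atom problem asks how many partitions give the same semigroup. We prove that the number of distinct hook sets among the $p(n)$ partitions of $n$ is asymptotic to $16\pi\,p(n)/(\sqrt{6n}\log^2 n)$. The same formula counts the partitions of $n$ that correspond to numerical semigroups, which proves a conjecture of Constantin, Houston-Edwards, and Kaplan in a sharp form. Almost every one of these hook sets belongs to exactly two partitions of $n$, although almost every partition of $n$ shares its hook set with $p(n)^{1-o(1)}$ others. For a random numerical semigroup of large genus or Frobenius number, we describe the associated numerical sets and show that their number has a limiting distribution.
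\end{abstract}
\maketitle

\section{Introduction}

\subsection{Hook sets and the anti-atom problem}
Let $\N_0=\{0,1,2,\ldots\}$. A cofinite subset $T\subseteq\N_0$ with $0\in T$ is a \emph{numerical set}, and it is a \emph{numerical semigroup} if $T+T\subseteq T$. We write $\h(T)=\N_0\setminus T$ for its set of \emph{gaps}. Its \emph{genus}, \emph{Frobenius number}, and \emph{multiplicity} are
\[
g(T)=|\h(T)|,\qquad F(T)=\max\h(T),\qquad m(T)=\min(T\setminus\{0\}).
\]
The \emph{atom monoid} and the \emph{dual} of $T$, both introduced in \cite{AM}, are
\[
A(T)=\{x\in\N_0\mid x+T\subseteq T\},\qquad T^*=\{x\in\Z\mid F(T)-x\notin T\}.
\]
The atom monoid is a numerical semigroup with the same Frobenius number as $T$. If $A(T)=S$, we say that $T$ is \emph{associated to} $S$. The \emph{anti-atom problem} of Marzuola and Miller \cite{MM} is to find the number $P(S)$ of such $T$.

Let $\lambda(T)$ be the partition with one part $\#\{x\in T\mid x<z\}$ for each gap $z$. The map $T\mapsto\lambda(T)$ is a bijection from numerical sets to partitions. The set of hook lengths of $\lambda(T)$, called its \emph{hook set}, is $\h(A(T))$, and $\lambda(T^*)$ is the conjugate of $\lambda(T)$. See \cite{KN} and \cite[Section 2 and Proposition 12]{CHK}. So $P(S)$ counts the partitions with hook set $\h(S)$. We call $|\lambda(S)|$ the \emph{size} of $S$. It is the sum of the genus and the Weierstrass weight of $S$.

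This paper is about the typical behavior of this correspondence.

\begin{problem}\label{prob:size}
How many different hook sets do the partitions of $n$ have, and how are the partitions distributed among them?
\end{problem}

\begin{problem}\label{prob:typical}
What are the numerical sets associated to a typical numerical semigroup $S$, and how large is $P(S)$?
\end{problem}

\subsection{Previous results}
Chen, Kaplan, Lawson, O'Neill, and Singhal \cite{CKLOS} describe the numerical sets associated to $S$ as certain order ideals of a poset on the \emph{void}
\[
M(S)=\{x\mid x\notin S,\ F(S)-x\notin S\}.
\]
They determine $P(S)$ for semigroups of type at most $3$, and they show that it is unbounded in type $4$. A typical semigroup of genus $g$ is far from these cases, since its type and the size of its void both grow linearly with $g$ \cite{KY,KS}. For such a semigroup the general bound $P(S)\le 2^{|M(S)|}$ of \cite{CHK} is exponentially large. The asymptotic results of \cite{MM,SL} concern the very special semigroups for which $P(S)$ has order $2^{F(S)}$.

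Let $p(n)$ be the number of partitions of $n$, let $\hs(n)$ be the number of distinct hook sets among them, and let $\sg(n)$ be the number of numerical semigroups of size $n$. Clearly $\sg(n)\le\hs(n)\le p(n)$. Constantin, Houston-Edwards, and Kaplan \cite{CHK} conjectured that
\begin{equation}\label{eq:conj}
\lim_{n\to\infty}\frac{\sg(0)+\cdots+\sg(n)}{p(0)+\cdots+p(n)}=0.
\end{equation}
Burson, Nam, and Sisneros-Thiry \cite{BNS} and Raja and Rashid \cite{RR} give exact counts of the semigroups of size $n$ whose genus, multiplicity, or Frobenius number is comparable to $n$. The best result toward \eqref{eq:conj} that we know is that the upper limit is at most $1/2$ \cite[Theorem 6.7]{RR}.

Kaplan, Kim, McGeorge, Ramirez, and Singhal \cite{KKMRS} call $S$ \emph{$\lambda$-minimal} if no partition with hook set $\h(S)$ is smaller than $\lambda(S)$. They construct infinite families of semigroups without this property, and they observe that it is very common in small examples.

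\subsection{Main results}
Our first two theorems answer Problem \ref{prob:size}.

\begin{theorem}\label{thm:count}
As $n\to\infty$,
\[
\hs(n)\sim\sg(n)\sim\frac{16\pi}{\sqrt{6n}\,(\log n)^2}\,p(n)\sim\frac{2\sqrt2\,\pi}{3}\cdot\frac{e^{\pi\sqrt{2n/3}}}{n^{3/2}(\log n)^2}.
\]
In particular, \eqref{eq:conj} holds.
\end{theorem}

On average, then, a hook set belongs to about $\sqrt{6n}\,(\log n)^2/(16\pi)$ partitions of $n$. This average describes neither a typical hook set nor a typical partition.

\begin{theorem}\label{thm:fibers}
Let $n\to\infty$.
\begin{enumerate}
\item All but $o(\hs(n))$ of the hook sets of partitions of $n$ belong to exactly two partitions of $n$. If the hook set is $\h(S)$, these are $\lambda(S)$ and its conjugate.
\item All but $o(p(n))$ of the partitions of $n$ share their hook set with $p(n)^{1-o(1)}$ partitions of $n$.
\end{enumerate}
\end{theorem}

Our third theorem answers Problem \ref{prob:typical} in the two standard orderings of numerical semigroups.

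\begin{theorem}\label{thm:typical}
Choose $S$ uniformly among the numerical semigroups of genus $g$ and let $g\to\infty$. Alternatively, choose $S$ uniformly among those with Frobenius number $F$ and let $F\to\infty$ through integers of one parity.
\begin{enumerate}
\item For each $\epsilon>0$ there is a $K$ such that the following holds with probability at least $1-\epsilon$ once $g$ or $F$ is large. Every numerical set associated to $S$ agrees with $S$ or with $S^*$ at all integers $x$ satisfying $|x-F(S)/2|>K$.
\item The random variable $P(S)$ converges in distribution. The limit is a probability distribution on the positive even integers with unbounded support.
\end{enumerate}
\end{theorem}

So $P(S)$ is bounded in probability, even though the type and the void of $S$ are large. We do not identify the limiting distributions in closed form.

\begin{corollary}\label{cor:minimal}
The proportion of $\lambda$-minimal numerical semigroups tends to $1$ among the semigroups of genus $g$, among those with Frobenius number $F$, and among those of size at most $n$.
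\end{corollary}

Here is the idea behind Theorem \ref{thm:count}. Let $L=\sqrt{6n}/\pi$. A random partition of $n$ has about $L\log L$ parts \cite{EL}. We show that a semigroup of size $n$ typically needs about twice as many, and that in this critical range the probability of being closed under addition has a Poisson limit (Section \ref{sec:critical}). The harder step is to show that the partitions with fewer parts and no long row, which are the vast majority, contribute very few hook sets (Section \ref{sec:below}). For this we use two ways of changing a partition without changing its hook set (Section \ref{sec:moves}). Section \ref{sec:random} contains the probabilistic tools, and Section \ref{sec:count} assembles the count. Theorem \ref{thm:typical} is proved in Section \ref{sec:genus}.

\section{Changes that preserve the hook set}\label{sec:moves}

A \emph{representation} of a positive integer $h$ in $T$ is a pair $(x,z)$ with $x\in T$, $z\notin T$, and $z-x=h$. Thus $h$ is a hook length of $\lambda(T)$ exactly when it has a representation. An integer occurs in at most one representation of a given $h$.

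Summing the parts gives $|\lambda(T)|=\sum_{z\in\h(T)}z-\binom{g(T)}{2}$. Therefore, for a finite set $C\subseteq T\setminus\{0\}$,
\begin{equation}\label{eq:size}
|\lambda(T\setminus C)|=|\lambda(T)|-\sum_{x\in C}\big(g(T)-x\big)-\binom{|C|}{2}.
\end{equation}

\begin{defn}
Two distinct elements $x,x'\in T$ form an \emph{isolated pair} if $x+x'\notin T$, but $x+(T\setminus\{x'\})$ and $x'+(T\setminus\{x\})$ are contained in $T$.
\end{defn}

\begin{lemma}\label{lem:delete}
If $C$ is a union of isolated pairs of $T$ and $\max C<2m(T)$, then $A(T\setminus C)=A(T)$.
\end{lemma}
\begin{proof}
No element of $C$ is in either atom monoid. Let $y\in T\setminus C$. We have $y+C\subseteq T$ because the pairs are isolated. Also $y+(T\setminus C)$ is disjoint from $C$, because a sum of two nonzero elements of $T$ is at least $2m(T)$. So $y+T\subseteq T$ if and only if $y+(T\setminus C)\subseteq T\setminus C$.
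\end{proof}

\begin{example}
In $T=\{0,5,6,9,10,12,13,\ldots\}$ the pair $\{5,6\}$ is isolated. Deleting it turns $(5,3,3,1^4)$ into $(3,1^8)$. Both partitions have hook set $\{1,\ldots,8,11\}$.
\end{example}

The second change preserves the size as well. It is suggested by the self-dual order ideals of \cite[Section 3]{CKLOS}. Put $F=F(T)$ and
\[
R=T\cap T^*,\qquad Y=T\cup T^*=\{j\in\Z\mid F-j\notin R\}.
\]

\begin{defn}
A pair $\{x,F-x\}$ with $0<x<F/2$ is \emph{void} if it is disjoint from $R$. A void pair is either contained in $T$ or disjoint from $T$, and we call it \emph{full} or \emph{empty} accordingly. Given $h_0>0$, a void pair is \emph{free} if neither of its members equals $y+r$ with $y\in Y\setminus\{0\}$, $r\in R$, and $r>h_0$.
\end{defn}

The set of free pairs depends only on $F$, $R$, and $h_0$.

\begin{lemma}\label{lem:exchange}
Suppose every positive integer $h\le h_0$ has at least nine representations in $T$. Obtain $T'$ from $T$ by deleting two full free pairs and inserting two empty free pairs. Then $\lambda(T')$ and $\lambda(T)$ have the same size and the same hook set.
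\end{lemma}
\begin{proof}
The number and the sum of the gaps are unchanged, so the size is unchanged. So are $F$, $R$, and $Y$. Let $0<h\le F$.
\begin{itemize}
\item Case 1: $h\le h_0$. Only eight integers were changed, so some representation of $h$ in $T$ is also one in $T'$.
\item Case 2: $h\notin R$. In each of $T$ and $T'$, either $(0,h)$ or $(F-h,F)$ is a representation of $h$.
\item Case 3: $h\in R$ and $h>h_0$. Let $(x,z)$ be a representation of $h$ in $T$ or in $T'$. Then $x$ and $F-z$ lie in $Y$, and
\[
z=x+h,\qquad F-x=(F-z)+h.
\]
If $z$ were in a free pair, then $z\notin R$, so $x\ne0$, and the first equation would contradict freeness. The second equation shows in the same way that $x$ is not in a free pair. So $h$ has the same representations in $T$ and in $T'$.\qedhere
\end{itemize}
\end{proof}

\section{Random partitions}\label{sec:random}

In Sections \ref{sec:random}--\ref{sec:count} the integer $n$ is large, $c$ denotes a positive constant that may change from line to line, and
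\[
L=\frac{\sqrt{6n}}{\pi},\qquad \ell=\log L,\qquad f(x)=\frac{1}{1+e^{-x/L}}.
\]
Note that $1-f(x)=f(-x)\le e^{-x/L}$ for every real $x$. The Hardy--Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ gives $p(n-j)=O(e^{-j/L}p(n))$ uniformly for $0\le j\le n$.

We use Fristedt's conditioning method \cite{Fr}, in the form adapted to Frobenius coordinates (see \cite{Ok}). A \emph{site} is an element of $\Z+\frac12$. Under the measure $\PP$, a random set $X$ contains each site $x$ independently with probability $f(x)$. A site is \emph{marked} if it is negative and in $X$, or positive and not in $X$. So $x$ is marked with probability $f(-|x|)$, and almost surely finitely many sites are marked. Let $-a(X)$ be the least site in $X$ and let $b(X)$ be the greatest site not in $X$. Then
\[
T=X+a(X)
\]
is a numerical set with Frobenius number $a(X)+b(X)$. Put
\[
V=\sum_x\big(\mathbf 1_{x\in X}-\mathbf 1_{x>0}\big)\,\big(1,\,x+\tfrac12\big)\in\Z^2,\qquad v_0=(0,-n).
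\]
The first coordinate of $V$ vanishes exactly when $a(X)=g(T)-\frac12$. In that case the absolute values of the marked sites are the modified Frobenius coordinates of $\lambda(T)$, and their sum is $|\lambda(T)|$. So the sets $X$ with $V=v_0$ correspond bijectively to the partitions of $n$. Conjugation interchanges $a(X)$ and $b(X)$. If $T$ is a semigroup, then $F(T)\le 2g(T)-1$, which says that $b(X)\le a(X)$.

Each $X$ with $V=v_0$ has probability $e^{-n/L}\prod_x(1+e^{-|x|/L})^{-1}$. The conditional measure $\PP_n=\PP(\,\cdot\mid V=v_0)$ is therefore uniform on the partitions of $n$. Comparison with an integral gives $\sum_x\log(1+e^{-|x|/L})=\pi^2L/6+O(1)$, and hence
\begin{equation}\label{eq:cond}
\PP(V=v_0)\asymp L^{-2}.
\end{equation}
An event is \emph{negligible} if its probability is $O(L^{-A})$ for every $A$. By \eqref{eq:cond}, an event that is negligible for $\PP$ is negligible for $\PP_n$. For other events we use the following lemma, whose proof is a standard local limit argument.

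\begin{lemma}\label{lem:transfer}
Let $E$ be an event.
\begin{enumerate}
\item If $E$ depends on at most ten of the sites in $[-L,L]$, then $\PP_n(E)=O(\PP(E))$.
\item Let $\omega\to\infty$ and let $a$ be a site with $\omega L<a\le3L\ell$. If $E$ depends only on the sites with $|x|>\omega L$ and implies $-a\in X$, then $\PP_n(E)=\PP(E)+o(e^{-a/L})$, uniformly in $a$ and $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be a finite set of sites that includes at least $L/10$ consecutive sites of $[-L,L]$. Let $V_J$ be the contribution of $J$ to $V$, and put $\psi(v)=\PP(V_J=v)$. At $(\alpha,\beta)\in[-\frac12,\frac12]^2$ the Fourier transform of $\psi$ has modulus at most $e^{-c\Sigma}$, where
\[
\Sigma=\sum_{j\in I}\|\alpha+j\beta\|^2.
\]
Here $I$ is an interval of at least $L/10$ integers of size $O(L)$, and $\|\cdot\|$ is the distance to the nearest integer. Compare the terms $j$ and $j+k$, where $k=\lfloor\min(|I|/2,1/(2|\beta|))\rfloor$. This gives $\Sigma\ge cL\min(1,L^2\beta^2)$. We also have $L\alpha^2=O(\Sigma+L^3\beta^2)$, so $\Sigma\ge c\min(L,L\alpha^2+L^3\beta^2)$. Fourier inversion yields
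\begin{equation}\label{eq:smooth}
\psi(v)=O(L^{-2}),\qquad \psi(v+(i,j))-\psi(v)=O\big(|i|L^{-5/2}+|j|L^{-7/2}\big).
\end{equation}
If $E$ does not depend on the sites of $J$, then with $V'=V-V_J$ we have
\[
\PP(E,\ V=v_0)=\EE\big[\mathbf 1_E\,\psi(v_0-V')\big].
\]
Part (1) now follows from \eqref{eq:cond} and the first estimate in \eqref{eq:smooth}.

For (2), let $J$ consist of the sites in $[-\omega L,\omega L]$. The two coordinates of $V'$ have variances $o(L)$ and $o(L^3)$. Conditioning on $-a\in X$ changes them by $O(1)$ and $O(L\ell)$. By \eqref{eq:smooth}, there is a number $\psi_0$ such that $|\psi(v_0-V')-\psi_0|$ has mean $o(L^{-2})$, both under $\PP$ and under $\PP(\,\cdot\mid-a\in X)$. The first statement gives $\PP(V=v_0)=\psi_0+o(L^{-2})$. The second gives $\PP(E,\ V=v_0)=\psi_0\PP(E)+o(L^{-2}e^{-a/L})$. Divide and use \eqref{eq:cond}.
\end{proof}

From now on, free pairs are defined using
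\[
h_0=L\big(\ell-\tfrac14\log\ell\big).
\]

\begin{lemma}\label{lem:negligible}
Outside a negligible event, $b(X)\ge L(\ell-2\log\ell)$ and every positive integer $h\le h_0$ has at least nine representations in $T$.
\end{lemma}
\begin{proof}
The probability that no site above $L(\ell-2\log\ell)$ is marked is at most $\exp(-c\ell^2)$.

Suppose $L\le h\le h_0$. The pairs $(x,x+h)$ with $-h<x<0$ are disjoint, and each gives a representation with probability at least $\frac14e^{-h/L}$. The expected number that do so is at least $\frac14h_0e^{-h_0/L}\ge c\ell^{5/4}$. If $h<L$, there are $cL$ disjoint pairs $(x,x+h)$ in $[-L,L]$, and each gives a representation with probability at least $f(-L)^2$. In both cases the Chernoff bound shows that fewer than nine occur with probability at most $\exp(-c\ell^{5/4})$. Now sum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}(2)]
Let $h_1=L(\ell+\frac12\log\ell)$. For $h_0<h\le h_1$, consider the pairs $(x,x+h)$ with $L-h<x<-L$. By Lemma \ref{lem:transfer}(1), $h$ fails to be a hook length with $\PP_n$-probability $O(\exp(-c\sqrt\ell))$. Together with Lemmas \ref{lem:transfer}(1) and \ref{lem:negligible}, Markov's inequality shows that the following hold with $\PP_n$-probability $1-o(1)$.
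\begin{itemize}
\item At most $L/\ell^2$ positive integers $h\le h_1$ fail to be hook lengths.
\item Every marked site has $|x|\le L(\ell+\frac14\log\ell)$.
\item At most $L\ell^{-1/5}$ marked sites have $|x|>\frac14L\log\ell$.
\end{itemize}
By the second condition, the hook lengths above $h_1$ are determined by the marked sites counted in the third. So the hook set is determined by two subsets, each of size at most $L\ell^{-1/5}$, of a set of size $O(L\ell)$. It therefore lies in a fixed family $\mathcal F$ with $|\mathcal F|=e^{o(L)}=p(n)^{o(1)}$. The members of $\mathcal F$ that belong to fewer than $p(n)/(n|\mathcal F|)$ partitions of $n$ account for at most $p(n)/n$ partitions in total.
\end{proof}

We recall two further inequalities.

\emph{Janson's inequality} \cite[Section 2.2]{JLR}. Let $B_i$ be the event that all sites in a finite set $A_i$ are marked. Let $\mu=\sum_i\PP(B_i)$, and let $\Delta$ be the sum of $\PP(B_i\cap B_j)$ over all $i\ne j$ with $A_i\cap A_j\neq\emptyset$. Then
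\begin{equation}\label{eq:janson}
\prod_i\big(1-\PP(B_i)\big)\le\PP(\text{no }B_i\text{ occurs})\le e^{-\mu+\Delta}.
\end{equation}

\emph{The read-$k$ inequality} \cite{Fi,GLSS}. Let $\xi$ be a sum of $\{0,1\}$-valued functions of independent random variables. If each variable affects at most $k$ of the summands, then
\begin{equation}\label{eq:readk}
\PP\big(\xi\le\tfrac12\EE\xi\big)\le\exp\big(-\EE\xi/(8k)\big).
\end{equation}

\section{The critical range}\label{sec:critical}

For a site $a$, define $t=t(a)$ by
\[
a=L(2\ell+2\log\ell+t),\qquad\text{so that}\qquad e^{-a/L}=\frac{e^{-t}}{(L\ell)^2}.
\]
In this section we determine how often $T$ is a semigroup when $t(a(X))$ is bounded.

\begin{defn}
Suppose $a(X)=a$. A \emph{triangle} of $X$ is a triple of sites $(u,v,w)$ with
\[
u+v+w=a,\qquad u,v<a,\qquad -u,-v\in X,\qquad w\notin X.
\]
\end{defn}

A triangle records that the nonzero elements $a-u$ and $a-v$ of $T$ add up to the gap $a+w$. This is the configuration behind the Frobenius triangles of \cite{CKLOS}. The set $T\setminus A(T)$ consists of the numbers $a-u$ and $a-v$ that arise from triangles. In particular, $T$ is a semigroup if and only if $X$ has no triangle.

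A triple $(u,v,w)$ of positive sites is \emph{marked} if $-u$, $-v$, and $w$ are marked. Let $\Lambda<a\le 3L\ell$, and consider any family of triples of positive sites with $u<v\le\Lambda$, $w\le\Lambda$, and $u+v+w=a$. Two different triples share at most one of the sites $-u,-v,w$, and each site occurs in $O(L\ell)$ triples. Two triples sharing the site $\pm y$ are both marked with probability at most $e^{-(2a-y)/L}$. Summing over $0<y\le\Lambda$ bounds the quantity $\Delta$ in \eqref{eq:janson}:
\begin{equation}\label{eq:delta}
\Delta=O\big((L\ell)^2Le^{(\Lambda-2a)/L}\big)=O\Big(\frac{e^{-2t}e^{\Lambda/L}}{L\ell^2}\Big).
\end{equation}

\begin{proposition}\label{prop:critical}
Fix $K>0$. The following hold uniformly for sites $a$ with $|t(a)|\le K$.
\begin{enumerate}
\item The $\PP_n$-probability that $a(X)=a$ and $T$ is a semigroup is
\[
e^{-a/L}\big(\exp(-e^{-t}/4)+o(1)\big).
\]
\item The $\PP_n$-probability that $a(X)=a$, $T$ is not a semigroup, and $A(T)$ has size greater than $n-L(\ell+\log\ell)$ is $o(e^{-a/L})$.
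\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda=L(\ell+\frac12\log\ell)$. If $u,v,w\le\Lambda$ and $u+v+w=a$, then
\begin{equation}\label{eq:far}
u,v,w\ge a-2\Lambda\ge L(\log\ell-K).
\end{equation}
Given $-a\in X$, the $\PP$-probability that some other site with $|x|>\Lambda$ is marked is $O(Le^{-\Lambda/L})=O(\ell^{-1/2})$. The probability that some triple $(u,u,w)$ with $2u+w=a$ and $u,w\le\Lambda$ is marked is at most $\sum_{u\le\Lambda}e^{-(a-u)/L}=O(\ell^{-3/2})$. By Lemma \ref{lem:transfer}(1), we may discard both events at a cost of $o(e^{-a/L})$ in $\PP_n$-probability.

After this, $-a\in X$ is equivalent to $a(X)=a$. Every triangle has $u,v,w\le\Lambda$, so its entries are positive by \eqref{eq:far}. Up to interchanging $u$ and $v$, the triangles are therefore the marked members of
\[
\mathcal T=\{(u,v,w)\mid u<v\le\Lambda,\ w\le\Lambda,\ u+v+w=a\}.
\]
The numbers $\Lambda-u$, $\Lambda-v$, $\Lambda-w$ are nonnegative and have sum $3\Lambda-a\sim L\ell$, so $|\mathcal T|\sim\frac14(L\ell)^2$. By \eqref{eq:far}, each member of $\mathcal T$ is marked with $\PP$-probability $(1+o(1))e^{-a/L}$. So $\mu=e^{-t}/4+o(1)$, while \eqref{eq:delta} gives $\Delta=O(\ell^{-3/2})$. By \eqref{eq:janson}, no member of $\mathcal T$ is marked with $\PP$-probability $\exp(-e^{-t}/4)+o(1)$. This event is independent of the site $-a$, and by \eqref{eq:far} we may apply Lemma \ref{lem:transfer}(2). This proves (1).

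Now suppose that $T$ is not a semigroup and that we are outside the discarded events. Apply \eqref{eq:size} with $C=T\setminus A(T)$. Each element $a-u$ of $C$ lowers the size by at least $g(T)-(a-u)=u+\frac12>0$. There is a triangle with $u\ne v$, and
\[
u+v\ge a-\Lambda\ge L(\ell+\log\ell).
\]
This proves (2).
\end{proof}

\section{Partitions below the critical range}\label{sec:below}

Put
\[
\nu=\frac{p(n)}{L\ell^2}.
\]
We show that the partitions with $b(X)\le a(X)$ that lie below the critical range have few hook sets compared with $\nu$. We use Lemma \ref{lem:exchange} far from the critical range and Lemma \ref{lem:delete} close to it.

\begin{proposition}\label{prop:far}
The partitions of $n$ with $b(X)\le a(X)\le1.98L\ell$ have $O(p(n)L^{-1.7})$ distinct hook sets.
\end{proposition}
\begin{proof}
We claim that, outside a negligible event, such a partition has at least two full free pairs and at least $L^{0.9}$ empty free pairs. Assuming this, Lemmas \ref{lem:exchange} and \ref{lem:negligible} show that, again outside a negligible event, its hook set belongs to at least $L^{1.7}$ partitions of $n$. There are at most $p(n)L^{-1.7}$ such hook sets, and the proposition follows.

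It is enough to prove the claim for $\PP$. By Lemma \ref{lem:negligible}, we may condition on $a(X)=a$ and $b(X)=b$, where
\[
L(\ell-2\log\ell)\le b\le a\le1.98L\ell.
\]
All estimates below are uniform in $a$ and $b$. Put $F=a+b$ and $d=(a-b)/L$, so that $0\le d\le0.99\ell$. The integers $0<j<F$ belong to $T$ independently, and
\[
\PP(j\in T)=f(j-a),\qquad \PP(j\in T^*)=f(j-b).
\]
The two events are independent unless $j=F/2$, and $F/2\notin R$. Therefore
\begin{equation}\label{eq:RY}
\PP(j\in Y)\le2e^{(j-b)/L},\qquad\PP(j\in R)\le\min\big(e^{(j-a)/L},\,e^{(2j-F)/L}\big).
\end{equation}
Call a pair $\{x,F-x\}$ \emph{central} if $F/2-L<x<F/2$. Both members of a central pair are less than $a+L$, so it is empty with probability at least $f(-L)^2>1/16$.

\smallskip\noindent\emph{Step 1: The small elements of $Y$.}
Let $y_0=F/2+L-h_0$, and note that $y_0\le0.99L\ell$. Reveal the intersection of $T$ with each pair $\{j,F-j\}$ for $0<j\le y_0$. This determines
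\[
\Y=Y\cap(0,y_0]\qquad\text{and}\qquad\zeta=\sum_{y\in\Y}\min\big(e^{-y/L-d/2},\,e^{-2y/L}\big).
\]
Both $|\Y|$ and $\zeta$ are sums of independent random variables with values in $[0,1]$. Since $F/2=b+dL/2$, the bound \eqref{eq:RY} gives
\[
\EE|\Y|=O\big(Le^{(y_0-b)/L}\big)=O\big(e^{d/2}\ell^{1/4}\big)=o(L^{1/2})
\]
and
\[
\EE\zeta\le2e^{-b/L}\sum_{y\ge1}\min\big(e^{-d/2},e^{-y/L}\big)=O\big((1+d)Le^{-F/(2L)}\big).
\]
If $y_0<1$, then $\zeta=0$. Otherwise $F/2>h_0-L$, so $Le^{-F/(2L)}=O(\ell^{1/4})$. The lower bound on $b$ also gives $Le^{-F/(2L)}\le\ell^2e^{-d/2}$. Use the first estimate if $d\le10\log\ell$ and the second if not. We obtain $\EE\zeta=O(\ell^{1/4}\log\ell)$.

A sum of this kind with mean $\mu$ exceeds $z>\mu$ with probability at most $(e\mu/z)^z$. So, outside a negligible event,
\begin{equation}\label{eq:good}
|\Y|\le L^{1/2},\qquad\zeta\le\ell/\sqrt{\log\ell}.
\end{equation}
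Condition on an outcome of the revealed pairs that satisfies \eqref{eq:good}.

\smallskip\noindent\emph{Step 2: A given central pair is free with probability $L^{-o(1)}$.}
A void central pair $\{x,F-x\}$ is free if and only if $R$ is disjoint from
\[
D_x=\{x-y,\ F-x-y\mid y\in\Y\}\cap(h_0,\infty).
\]
We have $D_x\subseteq(h_0,F/2+L)$, and both $h_0$ and $F/2-L$ exceed $y_0$. So no central pair, and no pair meeting $D_x$, has been revealed.

For each pair $\{j,F-j\}$ other than $\{x,F-x\}$, let $\pi_j$ be the probability that it contains an element of $R\cap D_x$. If the pair is central, then $\pi_j\le15/16$. If not, only its smaller member can be in $D_x$, and that member is in $T$ with probability at most $1/2$. So $\pi_j\le15/16$ in all cases. Moreover, \eqref{eq:RY} gives $\sum_j\pi_j\le2e^2\zeta$. Different pairs are independent, so $\{x,F-x\}$ is free with probability at least
\[
\frac1{16}\prod_j(1-\pi_j)\ge\frac1{16}e^{-O(\zeta)}=L^{-o(1)}.
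\]

\smallskip\noindent\emph{Step 3: There are many free pairs of both kinds.}
By Step 2, the expected number of free central pairs is $L^{1-o(1)}$. Each unrevealed pair affects the freeness of at most $4|\Y|+1=O(L^{1/2})$ central pairs. By \eqref{eq:readk}, there are at least $L^{0.999}$ free pairs outside a negligible event.

Now condition on $R$, which determines the free pairs. For a void pair $\{x,F-x\}$, the odds of being full rather than empty are
\[
e^{(x-a)/L}e^{(F-x-a)/L}=e^{-d}.
\]
So the free pairs are full independently with probability $1/(1+e^d)$, which lies between $\frac12L^{-0.99}$ and $\frac12$. The Chernoff bound now proves the claim.
\end{proof}

\begin{proposition}\label{prop:near}
Fix $K\ge1$. The partitions of $n$ with $b(X)\le a(X)$, $a(X)>1.98L\ell$, and $t(a(X))<-K$ have $O(e^{-K}\nu)+o(\nu)$ distinct hook sets. The implied constant does not depend on $K$.
\end{proposition}
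\begin{proof}
Let $a$ be a site in this range. Then $a\le2.01L\ell$ and $e^{-t}\le L^{0.03}$, and the sum of $e^{-a/L}$ over all such $a$ is $O(L^{-0.98})$. Define two families of triples with $u+v+w=a$ by
\begin{align*}
\mathcal T_1&:\quad 0.60\le u/(L\ell)\le0.61,\quad 0.62\le v/(L\ell)\le0.63,\\
\mathcal T_2&:\quad 0.64\le u/(L\ell)\le0.65,\quad 0.66\le v/(L\ell)\le0.67.
\end{align*}
In both families $0.66L\ell\le w\le0.79L\ell$. Each family has $\mu\asymp e^{-t}$, and \eqref{eq:delta} with $\Lambda=0.8L\ell$ gives $\Delta=o(1)$. We discard three kinds of partitions with $a(X)=a$, using Lemma \ref{lem:transfer}(1) to pass from $\PP$ to $\PP_n$.
\begin{itemize}
\item Case 1: One of the two families has no marked triple. By \eqref{eq:janson}, this has probability $O(e^{-a/L}\exp(-ce^{-t}))=O(e^{t}/(L\ell)^2)$. Summing over $a$, we discard $O(e^{-K}\nu)$ partitions.

\item Case 2: There is a site $-u\in X$ with $1.25L\ell<u<a$. This has probability $O(e^{-a/L}L^{-0.25})$. We discard $O(p(n)L^{-1.23})$ partitions.

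\item Case 3: There is a marked triple $(u,v,w)\in\mathcal T_1\cup\mathcal T_2$ for which $\{a-u,a-v\}$ is not an isolated pair of $T$. After possibly interchanging $u$ and $v$, there is then a triangle $(u,v',w')$ with $v'\ne v$, and so $w'\ne w$. Since $v'<a$ and $w'\le b(X)\le a$, there are $O(L\ell)$ choices for $(v',w')$.

If $v'\ne u$, the six sites $-a,-u,-v,w,-v',w'$ are distinct, and the last two contribute a factor $f(-v')f(-w')\le e^{-(a-u)/L}\le L^{-1.31}$ to the probability. There is one choice with $v'=u$. For it, $w'=a-2u\ge0.64L\ell$ is a new site, which contributes a factor at most $L^{-0.64}$. So this case has probability $O(e^{-a/L}e^{-t}L^{-0.3})$, and we discard $O(p(n)L^{-1.25})$ partitions.
\end{itemize}

For each remaining partition, choose one marked triple from each family. Let $C$ be the union of the two corresponding isolated pairs, so that $|C|=4$. Since Case 2 does not occur,
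\[
2m(T)\ge2a-2.5L\ell>a-0.6L\ell\ge\max C.
\]
By Lemma \ref{lem:delete}, $\lambda(T\setminus C)$ has the same hook set as $\lambda(T)$. By \eqref{eq:size}, its size is at most $n-2.5L\ell$. The number of partitions of size at most $n-2.5L\ell$ is $O(p(n)L^{-1.5})=o(\nu)$, and this bounds the number of remaining hook sets.
\end{proof}

\section{Counting hook sets}\label{sec:count}

We now combine the three ranges. By Lemma \ref{lem:transfer}(1), the number of partitions of $n$ with $t(a(X))>K$ is
\begin{equation}\label{eq:above}
O\Big(p(n)\sum_{t(a)>K}e^{-a/L}\Big)=O(e^{-K}\nu).
\end{equation}

\begin{proposition}\label{prop:sg}
We have $\sg(n)\sim4\nu$.
\end{proposition}
\begin{proof}
A semigroup has $b(X)\le a(X)$, and different semigroups have different hook sets. So \eqref{eq:above} and Propositions \ref{prop:far} and \ref{prop:near} show that $O(e^{-K}\nu)+o(\nu)$ semigroups of size $n$ have $|t(a(X))|>K$. The values of $t(a)$ are spaced $1/L$ apart. By Proposition \ref{prop:critical}(1), the number of remaining semigroups is
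\[
\nu\left(\int_{-K}^{K}e^{-t}\exp(-e^{-t}/4)\,dt+o(1)\right).
\]
As $K\to\infty$, the integral tends to $4$.
\end{proof}

Call $\lambda(T)$ \emph{irregular} if neither $T$ nor $T^*$ is a semigroup. Equivalently, if $S=A(T)$, then $\lambda(T)$ is neither $\lambda(S)$ nor its conjugate.

\begin{proposition}\label{prop:irregular}
The irregular partitions of $n$ have $o(\nu)$ distinct hook sets.
\end{proposition}
\begin{proof}
Conjugation preserves both irregularity and the hook set, so we may assume $b(X)\le a(X)$. As in the previous proof, the partitions with $|t(a(X))|>K$ contribute $O(e^{-K}\nu)+o(\nu)$ hook sets.

By Proposition \ref{prop:critical}(2), all but $o(\nu)$ of the irregular partitions with $|t(a(X))|\le K$ have hook set $\h(S)$ for a semigroup $S$ of size at most $n-L(\ell+\log\ell)$. Proposition \ref{prop:sg} and the Hardy--Ramanujan formula give $\sg(n-j)=O(e^{-j/L}\nu)$ uniformly for $0\le j\le n$. The number of such $S$ is therefore
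\[
O\Big(\nu\sum_{j\ge L(\ell+\log\ell)}e^{-j/L}\Big)=O(\nu/\ell).
\]
Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:fibers}(1)]
Propositions \ref{prop:sg} and \ref{prop:irregular} give $\hs(n)=\sg(n)+o(\nu)\sim4\nu$. Since $\ell\sim\frac12\log n$, this is the formula in Theorem \ref{thm:count}. It implies $\sg(n)=o(p(n))$, and hence \eqref{eq:conj}.

If $\h(S)$ is the hook set of a partition of $n$, but of no irregular one, then the only partitions of $n$ with this hook set are $\lambda(S)$ and its conjugate. These two are distinct with $o(\nu)$ exceptions, because there are only $p(n)^{1/2+o(1)}$ self-conjugate partitions of $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal} for the ordering by size]
If $S$ has size at most $n$ and is not $\lambda$-minimal, then $\h(S)$ is the hook set of an irregular partition of some $j<n$. By Propositions \ref{prop:sg} and \ref{prop:irregular}, the number of such $S$ is $o\big(\sum_{j\le n}\sg(j)\big)$.
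\end{proof}

\section{Numerical semigroups of large genus or Frobenius number}\label{sec:genus}

In this section $S$ is random as in Theorem \ref{thm:typical}. We write $F=F(S)$ and $N=\lfloor F/2\rfloor$. We need the following known results. The statements about the genus are collected in \cite[Section 1]{KS}.

\begin{theorem}\label{thm:known}
Let $\varphi$ be the golden ratio.
\begin{enumerate}
\item \cite{Ba,Zh} The number of numerical semigroups with Frobenius number $F$ is asymptotic to a positive constant times $2^{F/2}$ along each parity. The number of genus $g$ is asymptotic to a positive constant times $\varphi^g$.
\item \cite{Ba,Si} In both orderings, for each $\epsilon>0$ there is a $K_0$ such that $|F-2m(S)|\le K_0$ with probability at least $1-\epsilon$.
\item \cite{KY} In the ordering by genus, $m(S)/g\to(5+\sqrt5)/10$ in probability.
\end{enumerate}
\end{theorem}

Suppose $A(T)=S$ and $0\le j\le F$. Then $F-j\notin S$ exactly when $F-j=z-x$ for some $x\in T$ and $z\notin T$, that is, when $j=x+(F-z)\in T+T^*$. Hence
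\begin{equation}\label{eq:sumset}
(T+T^*)\cap[0,N]=Z,\qquad\text{where }Z=\{j\in[0,N]\mid F-j\notin S\}.
\end{equation}
So every numerical set associated to $S$ decomposes $Z$ as a truncated sumset. The next lemma is a truncated analogue of Wirsing's theorem that almost all sets of integers are additively indecomposable \cite{Wi}.

\begin{lemma}\label{lem:sumset}
Fix $k\ge1$ and $K>2k$, and let $N\to\infty$. Let $Z\subseteq[0,N]$ be prescribed outside $(k,N-k)$, and let $Z\cap(k,N-k)$ be a uniformly random subset of prescribed density $\delta\in[\frac14,\frac34]$. The following holds with probability $1-O((13/16)^{K-2k})-o(1)$. Whenever $U,W\subseteq\N_0$ both contain $0$ and $(U+W)\cap[0,N]=Z$, one of them has no nonzero element below $N-K$.
\end{lemma}
\begin{proof}
We first include the integers of $(k,N-k)$ in $Z$ independently with probability $\delta$. Conditioning on the number included multiplies the probability of any event by $O(\sqrt N)$. It multiplies the probability of an event that depends on at most $N/2$ integers by $O(1)$. Both facts follow from Stirling's formula. Note that $U\cap[0,N]$ and $W\cap[0,N]$ are contained in $Z$.

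Let $r$ be a large constant. For an $r$-element set $B\subseteq[0,N/2]$, count the $x\in[0,N/2]$ with $x+B\subseteq Z$. This count has mean at most $(3/4)^rN/2+O(1)$, and each integer affects it by at most $r$. By the bounded differences inequality and a union bound, it is at most $(3/4)^rN$ for every $B$, except with probability $e^{-cN}$.

Suppose this holds, and that $U$ and $W$ both have at least $r$ elements in $[0,N/2]$. Then both have at most $(3/4)^rN$ elements there. So $Z\cap[0,N/2]$ lies in a fixed family of at most $e^{\eta_rN}$ sets, where $\eta_r\to0$ as $r\to\infty$. Each of these sets has probability at most $(3/4)^{N/2-k-1}$. For large $r$ the total is exponentially small. We may therefore assume that $B=W\cap[0,N/2]$ has fewer than $r$ elements. Suppose that $W$ has a nonzero element below $N-K$, and let $v$ be the least one.
\begin{itemize}
\item Case 1: $v\le N/4$. Each $z\in Z\cap[0,N/4]$ is either in $U$, in which case $z+v\in Z$, or in $U+b$ for some nonzero $b\in B$, in which case $z-b\in Z$. For fixed $B$, all but $O(1)$ of the integers $z\in[0,N/4]$ lie in $Z$ and violate both conclusions with probability at least $4^{-r-1}$. By bounded differences, some $z$ does so, except with probability $e^{-cN}$. There are at most $N^r$ choices for $B$.

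\item Case 2: $v>N/4$. Now $U$ and $Z$ agree on $[0,N/4]$. So $j\in Z$ implies $j+v\in Z$ whenever $k<j<\min(N/4,N-v-k)$. These conditions involve disjoint pairs of integers in $(k,N-k)$, and each holds with probability $1-\delta(1-\delta)\le13/16$. For each $v$ they involve at most $N/2$ integers. Summing over $v<N-K$ gives probability $O((13/16)^{K-2k})+o(1)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Fix $\epsilon>0$ and take a positive integer $K_0$ as in Theorem \ref{thm:known}(2). Call $S$ \emph{shallow} if $|F-2m(S)|\le K_0$. For $k\ge K_0$, let
\[
I_k=\{j\mid F-N+k<j<F-k\}.
\]
The \emph{$k$-pattern} of $S$ consists of the parity of $F$ and the two sets
\[
\big(S\cap[N-k,F-N+k]\big)-N,\qquad F-\big(S\cap[F-k,F]\big).
\]
In a shallow semigroup, no sum of two nonzero elements lies in $I_k$, and the sum of a nonzero element and a member of $I_k$ exceeds $F$. So, for large $F$, the shallow semigroups with a given $k$-pattern and Frobenius number $F$ correspond bijectively to the subsets of $I_k$. Which patterns occur depends only on the parity of $F$.

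Take $k=K_0$, and condition on $S$ being shallow and on its Frobenius number, genus, and $k$-pattern. The set $Z$ in \eqref{eq:sumset} then has the form considered in Lemma \ref{lem:sumset}, with $\delta$ the density of gaps in $I_k$. In the ordering by Frobenius number, $\delta\to1/2$ in probability. In the ordering by genus, $\delta=g/m(S)-1+o(1)$, which tends to $\varphi^{-2}\approx0.38$ in probability by Theorem \ref{thm:known}(3).

Call a numerical set \emph{small} if it has no nonzero element below $N-K$. Choose $K$ large. By \eqref{eq:sumset} and Lemma \ref{lem:sumset}, the following event has probability at least $1-3\epsilon$ once $g$ or $F$ is large:
\begin{itemize}
\item[$(*)$] $S$ is shallow, $\delta\in[\frac14,\frac34]$, and for every $T$ associated to $S$, either $T$ or $T^*$ is small.
\end{itemize}
Assume $(*)$. The sets $T$ and $T^*$ cannot both be small, since $Z$ has nonzero elements below $N-K$.

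Let $T$ be small and associated to $S$. If $x\in T\setminus S$, then $x+y\notin T$ for some nonzero $y\in T$, so $x\le F-y$. Therefore
\begin{equation}\label{eq:window}
T\setminus S\subseteq[N-K,F-N+K].
\end{equation}
This interval is symmetric about $F/2$, so $T^*$ agrees with $S^*$ outside it. This proves (1).

Let $P_K(S)$ be the number of small numerical sets associated to $S$. Under $(*)$ we have $P(S)=2P_K(S)$. If two nonzero elements of a small set have sum at most $F$, then both lie in the interval in \eqref{eq:window}, and their sum lies in $[F-2K-1,F]$. So for shallow $S$, the number $P_K(S)$ depends only on the $(2K+1)$-pattern of $S$.

Fix any $k\ge K_0$ and a $k$-pattern of a shallow semigroup. The number of shallow semigroups with this pattern and Frobenius number $F$ is $2^{|I_k|}=2^{N-2k-1}$. If $|I_k|=i$ and $I_k$ contains $j$ gaps, then the genus is $i+j+\kappa$, where $\kappa$ depends only on the pattern. So the number of genus $g$ is the Fibonacci number $\sum_i\binom{i}{g-\kappa-i}$. By Theorem \ref{thm:known}(1), the probability that $S$ is shallow and has this pattern converges to a positive limit.

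It follows that $P(S)$ agrees, with probability at least $1-3\epsilon$, with a bounded even-valued random variable whose distribution converges. Since $\epsilon$ is arbitrary, the distribution of $P(S)$ converges to a probability distribution on the positive even integers.

Finally, fix $j$. Taking $K_0$ large, the computation above shows that $m(S)>F/2+j$ with probability bounded away from $0$. For such an $S$, the set $S\cup C$ is associated to $S$ whenever $C\subseteq[F/2-j,F/2+j]$ is a set of integers symmetric about $F/2$. Indeed, a nonzero element of $S$ plus an element of $C$ exceeds $F$, while each $x\in C$ satisfies $x+(F-x)\notin S\cup C$. So $P(S)\ge2^j$, and the limiting distribution has unbounded support.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal} for the other two orderings]
Assume $(*)$, and let $T\ne S$ be a small numerical set associated to $S$. Since $\delta\ge1/4$, we have $g(T)\ge5N/4-O(K)$. For large $N$ this exceeds every element of $T\setminus S$, by \eqref{eq:window}. Applying \eqref{eq:size} with $C=T\setminus S$ gives $|\lambda(S)|<|\lambda(T)|$. Every other numerical set associated to $S$ is $S$ itself or the dual of a small one, and taking the dual preserves the size. So $S$ is $\lambda$-minimal with probability at least $1-3\epsilon$, for every $\epsilon>0$.
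\end{proof}

\end{document}
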